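\documentclass[notitlepage,10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{remark}{Remark}[section]
\newtheorem{definition}[remark]{Definition}
\newtheorem{theorem}[remark]{THEOREM}
\newtheorem{proposition}[remark]{PROPOSITION}
\newtheorem{corollary}[remark]{Corollary}

\newcommand{\ox}{{\mathcal O}_X}
\newcommand{\vqi}{(V,q,I)}
\newcommand{\covqi}{C_0(V,q,I)}
\newcommand{\Assoc}{\mathrm{Assoc}_{W,w}}
\newcommand{\Azu}{\mathrm{Azu}_{W,w}}
\newcommand{\SpAzu}{\mathrm{SpAzu}_{W,w}}

\begin{document}

\title{\bf A Short Proof of the Classification of\\ Rank 3 Quadratic Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Venkata Balaji showed that, over any scheme, the even Clifford algebra
classifies line-bundle-valued quadratic forms of rank 3 up to twisting, and
that semiregular forms correspond to Azumaya algebras. We derive this theorem
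from one uniqueness statement: an algebra $A$ of rank 4 can be presented in at
most one way as the even Clifford algebra of a determinant-valued form on
$(A/\ox)^\vee$, if the presentation is to be the identity modulo scalars. To
prove this, one reads the relation $(xv)(vy)=q(v)\,xy$ modulo scalars.
Uniqueness gives injectivity. It also forces local presentations to glue,
which gives surjectivity. Neither a multiplication table nor an inverse
construction is needed, and no hypothesis is made on the base, the
characteristic or the degeneracy of the form. The same relation identifies the
algebras obtained with the schematic specialisations of Azumaya algebras.
\end{abstract}

\tableofcontents

\section{\label{sec1}Overview of the Main Results}

\begin{theorem}[{\rm Venkata Balaji, Theorem 1.1 of \cite{VB04}}]\label{main}
Let $X$ be any scheme. Then $\vqi\mapsto\covqi$ defines a bijection
\[
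\left\{\begin{array}{c}
\textrm{isomorphism classes of rank 3}\\
\textrm{quadratic bundles $\vqi$ on $X$,}\\
\textrm{modulo tensoring by twisted}\\
\textrm{discriminant bundles $(L,h,J)$}
\end{array}\right\}
\stackrel{\cong}{\longrightarrow}
\left\{\begin{array}{c}
\textrm{isomorphism classes of rank 4 algebra}\\
\textrm{bundles on $X$ that are Zariski-locally}\\
\textrm{even Clifford algebras of rank 3}\\
\textrm{quadratic bundles}
\end{array}\right\}.
\]
Every rank 4 Azumaya algebra bundle on $X$ occurs on the right, and these
algebras correspond exactly to the semiregular quadratic bundles.
\end{theorem}

Here $q$ is a quadratic form on the vector bundle $V$ with values in the line
bundle $I$, and $\covqi$ is the even Clifford algebra of Bichsel and Knus
\cite{BK}. The definitions are recalled in \S\ref{sec2}. We call two quadratic
bundles {\em equivalent} if they define the same element on the left.

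The semiregular case over a ring is treated in Chap.V, \S3 of Knus
\cite{Knus}. The proof of the general case in \cite{VB04,VB07} uses Bourbaki's
tensor operations, explicit lifts of algebra isomorphisms to similarities, and
the scheme of specialisations studied in \cite{VB02}. Gross and Lucianovic
\cite{GL} gave a correspondence over local rings and principal ideal domains
by means of multiplication tables. Voight \cite{Voight} extended it to general
base rings, taking as inverse the exterior form
$x\wedge y\mapsto 1\wedge x\wedge y\wedge xy$ of an algebra; see also Chap.22
of \cite{Vbook} and Appendix A of \cite{HTV}. His is the simplest earlier proof
known to us that allows all forms and all characteristics. The reconstructions
of Chan and Ingalls \cite{CI} and of Kuznetsov (\S2.1, \cite{Kuz}) apply to
nowhere-vanishing forms on a reduced base on which 2 is invertible.

The proof below is organised around one notion. For a form
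$q:V\to\det(V)$ of rank 3, write $C_0(q):=C_0(V,q,\det(V))$. There is a
canonical identification $C_0(q)/\ox=V^\vee$, given in (\ref{quot}) below. So
the natural place to look for the form of a rank 4 algebra bundle $A$ is the
rank 3 bundle
\[ V_A:=(A/\ox)^\vee. \]

\begin{definition}\rm
A {\em presentation} of $A$ is a pair $(q,\phi)$, where
$q:V_A\to\det(V_A)$ is a quadratic form and $\phi:C_0(q)\cong A$ is an algebra
isomorphism that induces the identity map of $C_0(q)/\ox=V_A^\vee=A/\ox$.
\end{definition}

\begin{proposition}\label{normalise}
If $A\cong\covqi$, then $A$ has a presentation whose quadratic bundle is
equivalent to $\vqi$.
\end{proposition}

\begin{theorem}\label{unique}
A rank 4 algebra bundle has at most one presentation.
\end{theorem}

Theorem \ref{unique} asserts that two presentations are equal, not only
isomorphic. These two results, and with them the injectivity in Theorem
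\ref{main}, are proved in \S\ref{sec3}. The rest of Theorem \ref{main} comes
from the next result, which is proved in \S\ref{sec4}.

\begin{theorem}\label{exist}
Let $A$ be a rank 4 algebra bundle on $X$.
\begin{description}
\item[(a)] If $A$ has a presentation on each member of a Zariski or \'etale
covering of $X$, then it has one on $X$.
\item[(b)] $A$ is Azumaya if and only if it has a presentation $(q,\phi)$ with
$q$ semiregular.
\end{description}
\end{theorem}

In \cite{VB04}, Theorem \ref{main} is read as a statement about limits of
Azumaya algebras, by appeal to Part A of \cite{VB02}. Our proof does not use
that result, but recovers it. Let $W$ be a rank 4 vector bundle on $X$ with a
nowhere-vanishing section $w$. Let $\Assoc$ be the $X$-scheme of associative
multiplications on $W$ with unit $w$, and $\Azu$ the open subscheme of Azumaya
multiplications. The schematic image $\SpAzu$ of $\Azu$ in $\Assoc$ is the
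scheme of {\em specialisations}.

\begin{corollary}[{\rm Venkata Balaji \cite{VB02}}]\label{limits}
For any $X$-scheme $T$, a point of $\Assoc(T)$ lies in $\SpAzu(T)$ if and only
if it is Zariski-locally the even Clifford algebra of a rank 3 quadratic
bundle. Locally on $X$, the scheme $\SpAzu$ is an affine space of relative
dimension 9.
\end{corollary}

\begin{remark}\rm
The argument of \cite{Voight} has four steps. It shows that the exterior form
is a well-defined quadratic map, which uses the standard involution. It
evaluates that map on the multiplication table of the even Clifford algebra of
a general form. It identifies $\Lambda^2(\Lambda^2V)$ and
$\Lambda^3(\Lambda^2V)$. Finally it checks that both composites of the two
constructions are the identity. Here the single formula (\ref{key}) replaces
these steps. It also replaces the lifting theorem of \cite{VB04} and the choice
of a multiplicative family of lifts, since presentations on overlapping open
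sets agree automatically.
\end{remark}

\begin{remark}\rm
Several ingredients are borrowed. Gluing local forms, and using bilinear forms
as parameters for the algebras, are ideas of \cite{VB04}; over an algebraically
closed field the latter is attributed in \cite{VB07} to Ramanan. The
normalisation $I=\det(V)$ appears in \cite{GL,CI,Kuz}. The relation
$(xv)(vy)=q(v)\,xy$ is one of the defining relations in the tensorial
construction of $C_0$ in \cite{Auel}. The closest precedent for Theorem
\ref{unique} is the normalisation of a basis of a quaternion ring to a
``good basis'' in \cite{GL}. The first coefficient in (\ref{key}) is, up to
sign, a value of the exterior form of \cite{GL,Voight}. What we add is that the
remaining coefficients determine the isomorphism $\phi$ at the same time, and
that this uniqueness is all the theorem requires.
\end{remark}

\section{\label{sec2}Notations and Preliminaries}

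Algebra bundles are associative and unital. The unit of a rank 4 algebra bundle
$A$ is nonzero in every fibre. It therefore spans a line subbundle
$\ox\subset A$, the {\em scalars}, and $A/\ox$ is a rank 3 bundle. All the
constructions in this section commute with base change. In particular, a
presentation pulls back to a presentation along any morphism of schemes.

\paragraph{Quadratic Bundles and Twisting.}
A quadratic form $q:V\to I$ is a global section of the vector bundle
$\mathrm{Sym}^2(V^\vee)\otimes I$, viewed as a map on sections of $V$. Its
polar form is $b_q(x,y)=q(x+y)-q(x)-q(y)$. An isomorphism
$\vqi\cong(V',q',I')$ consists of linear isomorphisms $g:V\cong V'$ and
$m:I\cong I'$ with $q'\circ g=m\circ q$.

A twisted discriminant bundle $(L,h,J)$ consists of line bundles $L,J$ and an
isomorphism $h:L^{\otimes2}\cong J$. We use $h$ to identify $J$ with
$L^{\otimes 2}$. Tensoring by $(L,h,J)$ then replaces $\vqi$ by its {\em twist}
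\[
(V\otimes L,\;q_L,\;I\otimes L^{\otimes2}),\qquad
q_L(v\otimes l)=q(v)\otimes l^{\otimes2}.
\]

\paragraph{The Even Clifford Algebra.}
Grade $TV\otimes\bigoplus_{n\in\mathbb Z}I^{\otimes n}$ by placing $V$ in
degree 1 and $I$ in degree 2, and impose the relations $v^2=q(v)$. The degree
zero part of the quotient is $\covqi$ (\S3, \cite{BK}). It is functorial for
isomorphisms of quadratic bundles. A trivialisation of $I$ identifies it with
the even part of the ordinary Clifford algebra. We use the basis theorem for
Clifford algebras (Theorem 1.5.1, Chap.IV, \cite{Knus}) in the following form.
\begin{description}
\item[(F1)] If $q$ is any scalar-valued quadratic form on a free module with
basis $e_1,e_2,e_3$ over a commutative ring, then
$1,\ e_1e_2,\ e_2e_3,\ e_3e_1$ is a basis of its even Clifford algebra.
\end{description}

Thus $\covqi$ is a rank 4 algebra bundle, locally spanned by 1 and the products
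$xys$ with $x,y\in V$ and $s\in I^{-1}$. Since $vvs$ is a scalar, the rule
$(x\wedge y)\otimes s\mapsto xys$ defines a map
$\Lambda^2(V)\otimes I^{-1}\to\covqi/\ox$, and this is an isomorphism by (F1).
When $I=\det(V)$, the perfect pairing $\Lambda^2(V)\otimes V\to\det(V)$ turns
it into the identification
\begin{equation}\label{quot}
C_0(q)/\ox=V^\vee,\qquad
xys\longmapsto\bigl(z\mapsto s(x\wedge y\wedge z)\bigr).
\end{equation}

Twisting does not change the even Clifford algebra. Indeed, a local generator
$l$ of $L$ gives a local isomorphism of $\vqi$ with its twist. The induced
isomorphism of even Clifford algebras is
$xys\mapsto(x\otimes l)(y\otimes l)(s\otimes l^{\otimes-2})$. It is unchanged
when $l$ is multiplied by a unit, so these local isomorphisms glue. Hence the
map in Theorem \ref{main} is well defined.

\paragraph{Semiregular Forms and Azumaya Algebras.}
Trivialise $V$ and $I$ locally, and put $a_i=q(e_i)$ and $a_{ij}=b_q(e_i,e_j)$.
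Following Kneser, $q$ is {\em semiregular} if its half-discriminant
\[
d(q)=4a_1a_2a_3+a_{12}a_{13}a_{23}-a_1a_{23}^2-a_2a_{13}^2-a_3a_{12}^2
\]
is everywhere a unit. Changing the trivialisations multiplies $d(q)$ by a unit
(Chap.IV, \S3, \cite{Knus}). So semiregularity is preserved by equivalence, and
it can be tested on geometric fibres.

The bijection in Theorem \ref{main} needs only (F1). For the assertion on
Azumaya algebras we use two further general facts (Th\'eor\`eme 5.1 of
\cite{Brauer}, and Exp.VIII, \S1 of \cite{SGA1}, respectively).
\begin{description}
\item[(F2)] For a rank 4 algebra bundle $A$ the following are equivalent:
$A$ is Azumaya, that is, $A\otimes A^{\rm op}\to{\mathcal E}nd(A)$ is an
isomorphism; every geometric fibre of $A$ is isomorphic to the matrix algebra
$M_2$; $A$ becomes isomorphic to $M_2({\mathcal O})$ on an \'etale covering.
\item[(F3)] The sections of a vector bundle form a sheaf for the \'etale
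topology.
\end{description}

\section{\label{sec3}Proof of Injectivity: Proposition \ref{normalise} \&
Theorem \ref{unique}}

\paragraph{Proof of Prop.\ref{normalise}.}
For $L:=I\otimes\det(V)^{-1}$ we have
$\det(V\otimes L)\cong\det(V)\otimes L^{\otimes3}\cong I\otimes L^{\otimes2}$.
After twisting by $L$ we may therefore assume that $I=\det(V)$.

Let $\psi:C_0(q)\cong A$ be an algebra isomorphism. Modulo scalars it is an
isomorphism $V^\vee\cong V_A^\vee$, so it has the form $f\mapsto f\circ g^{-1}$
for some $g:V\cong V_A$. Put $q':=\det(g)\circ q\circ g^{-1}$. Then
$(g,\det(g))$ is an isomorphism of quadratic bundles, and it induces
$\gamma:C_0(q)\cong C_0(q')$. By (\ref{quot}), $\gamma$ is also given by
$f\mapsto f\circ g^{-1}$ modulo scalars. Hence $(q',\psi\circ\gamma^{-1})$ is a
presentation of $A$. {\bf Q.E.D., Prop.\ref{normalise}.}

\paragraph{Proof of Theorem \ref{unique}.}
Equality of two presentations can be checked locally. So let
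$X=\mathrm{Spec}(R)$, and let $V:=V_A$ be free with basis $e_1,e_2,e_3$.
Trivialise $\det(V)$ by $e_1\wedge e_2\wedge e_3$, so that
$A/R=V^\vee=\Lambda^2(V)$. Fix a linear section $\sigma:\Lambda^2(V)\to A$ of
the projection. None of these choices involves a presentation.

Let $(q,\phi)$ be a presentation. For $x,y\in V$ the class of $\phi(xy)$ in
$A/R$ is $x\wedge y$. Hence
\begin{equation}\label{beta}
\phi(xy)=\sigma(x\wedge y)+\beta(x,y)
\end{equation}
for a bilinear form $\beta:V\times V\to R$. Taking $x=y=v$ gives
$q(v)=\beta(v,v)$. So $\beta$ determines $q$, and by (F1) it determines $\phi$.

Now apply $\phi$ to the relation $(xv)(vy)=q(v)\,xy$. This gives
\[
\bigl(\sigma(x\wedge v)+\beta(x,v)\bigr)\bigl(\sigma(v\wedge y)+\beta(v,y)\bigr)
=\beta(v,v)\bigl(\sigma(x\wedge y)+\beta(x,y)\bigr),
\]
and therefore, in $A/R=\Lambda^2(V)$,
\begin{equation}\label{key}
\sigma(x\wedge v)\,\sigma(v\wedge y)\bmod R\;=\;
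\beta(v,v)\,x\wedge y\;-\;\beta(x,v)\,v\wedge y\;-\;\beta(v,y)\,x\wedge v.
\end{equation}
The left side does not depend on the presentation. If $(x,v,y)$ is any ordering
of $e_1,e_2,e_3$, the three wedges on the right form a basis of $\Lambda^2(V)$.
So $\beta(v,v)$ and $\beta(x,v)$ do not depend on the presentation either. As
the ordering varies, these are all nine values $\beta(e_i,e_j)$.
{\bf Q.E.D., Theorem \ref{unique}.}

\paragraph{Proof of Injectivity in Theorem \ref{main}.}
Suppose that two quadratic bundles have even Clifford algebras isomorphic to
the same $A$. By Prop.\ref{normalise}, each is equivalent to the quadratic
bundle of a presentation of $A$. By Theorem \ref{unique}, the two presentations
are equal. {\bf Q.E.D., injectivity in Theorem \ref{main}.}

\section{\label{sec4}Proof of Surjectivity: Theorem \ref{exist} \& Corollary
\ref{limits}}

\paragraph{Proof of (a), Theorem \ref{exist}.}
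Let $(q_i,\phi_i)$ be presentations of $A$ on the members $U_i$ of the
covering. By Theorem \ref{unique} they agree on every $U_i\times_XU_j$. The
$q_i$ are sections of the vector bundle
$\mathrm{Sym}^2(V_A^\vee)\otimes\det(V_A)$, so they glue to a form $q$ on $X$
(by (F3), if the covering is \'etale). The $\phi_i$ are then sections of
${\mathcal H}om(C_0(q),A)$, so they glue to a linear map $\phi$. This map is
unital, multiplicative and the identity modulo scalars, since these equalities
hold on the covering. It is bijective because it is the identity both on the
scalars and on the quotient by them.

\paragraph{Proof of (b), Theorem \ref{exist}.}
Over any ring $R$, the form $q_0=x_1x_2+x_3^2$ has $d(q_0)=-1$, so it is
semiregular. The matrix
\[
\begin{pmatrix}x_3&x_1\\ x_2&-x_3\end{pmatrix}
\]
has square $q_0(x)\cdot 1$, and thus defines a homomorphism from the Clifford
algebra of $q_0$ to $M_2(R)$. It sends $1,\ e_1e_2,\ e_2e_3,\ e_3e_1$ to the
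basis $1,\ E_{11},\ E_{21},\ E_{12}$. Hence $C_0(R^3,q_0,R)\cong M_2(R)$.

Let $A$ be Azumaya. By (F2) and Prop.\ref{normalise}, on an \'etale covering it
has presentations whose forms are equivalent to $q_0$. They glue, as in (a), to
a presentation $(q,\phi)$ on $X$. The form $q$ is semiregular because it is so
on the covering.

For the converse it suffices, by (F2), to show that a semiregular rank 3 form
$q$ over an algebraically closed field is isomorphic to $q_0$. Choose
$e_1\neq0$ with $q(e_1)=0$. If $b_q(e_1,-)$ were zero, then
$a_1=a_{12}=a_{13}=0$ in any basis starting with $e_1$, and $d(q)$ would
vanish. So there is an $e_2$ with $b_q(e_1,e_2)=1$. Replacing $e_2$ by
$e_2-q(e_2)e_1$, we also get $q(e_2)=0$. The polar form is nondegenerate on the
plane spanned by $e_1,e_2$; let $e_3$ span its orthogonal complement. Then
$q=x_1x_2+a_3x_3^2$ with $a_3=-d(q)\neq0$, and rescaling $e_3$ gives $q_0$.
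{\bf Q.E.D., Theorem \ref{exist}.}

\paragraph{End of the Proof of Theorem \ref{main}.}
Let $A$ be Zariski-locally an even Clifford algebra. It has local presentations
by Prop.\ref{normalise}, hence a global one by (a), Theorem \ref{exist}. This
proves surjectivity. By (b) of the same theorem, every rank 4 Azumaya algebra
is the even Clifford algebra of a semiregular form. Conversely, if $\vqi$ is
semiregular, then $\covqi$ has a presentation with semiregular form by
Prop.\ref{normalise}, and so it is Azumaya by (b).
{\bf Q.E.D., Theorem \ref{main}.}

\paragraph{Proof of Corollary \ref{limits}.}
The subscheme $\Azu$ is the locus where the determinant of
$A\otimes A^{\rm op}\to{\mathcal E}nd(A)$ is invertible. Its inclusion in
$\Assoc$ is therefore affine, and the schematic image can be formed locally on
$X$. So let $X=\mathrm{Spec}(R)$ with $V:=(W/Rw)^\vee$ free, and choose
$e_1,e_2,e_3$ and $\sigma$ as in the proof of Theorem \ref{unique}. The
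assertion is also local on $T$, so we test on $T=\mathrm{Spec}(S)$.

Given any bilinear form $\beta$ on $V\otimes_RS$, put $q(v):=\beta(v,v)$.
Define a linear isomorphism $\phi:C_0(q)\cong W\otimes_RS$ on the basis (F1) by
$\phi(1)=w$ and by (\ref{beta}), scalars being read as multiples of $w$. Then
(\ref{beta}) holds for all $x,y$, because $e_i^2=\beta(e_i,e_i)$ and
$e_ie_j+e_je_i=\beta(e_i,e_j)+\beta(e_j,e_i)$. Transporting the multiplication
along $\phi$ defines a morphism of affine schemes
\[
\Upsilon:{\mathbb A}^9_R=\mathrm{Spec}(R[\beta_{ij}])\longrightarrow\Assoc,
\qquad \beta_{ij}=\beta(e_i,e_j).
\]
The multiplication $\Upsilon(\beta)$ has the presentation $(q,\phi)$, and by
(\ref{beta}) every multiplication with a presentation arises in this way. By
(\ref{key}), each $\beta_{ij}$ is, up to sign, a structure constant of
$\Upsilon(\beta)$. So $\Upsilon$ is surjective on coordinate rings, that is, it
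is a closed immersion. By Prop.\ref{normalise} and (a), Theorem \ref{exist},
the $S$-points of its image $Z$ are exactly the multiplications that are
locally even Clifford algebras.

By (b), Theorem \ref{exist}, $\Azu$ is the open subscheme of $Z$ on which
$d(q)$ is invertible. The monomial $\beta_{11}\beta_{23}^2$ has coefficient
$-1$ in $d(q)$. A zero divisor in a polynomial ring over $R$ is killed by a
nonzero element of $R$ (McCoy's theorem), so $d(q)$ is not a zero divisor.
Hence $R[\beta_{ij}]\to R[\beta_{ij}][d(q)^{-1}]$ is injective, which means
that $Z=\SpAzu$. {\bf Q.E.D., Corollary \ref{limits}.}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{Auel} A. Auel, {\em Surjectivity of the total Clifford invariant and
Brauer dimension}, arXiv:1108.5728.

\bibitem{BK} W. Bichsel and M.-A. Knus, {\em Quadratic forms with values in
line bundles}, Contemp. Math. {\bf 155} (1994), 293--306.

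\bibitem{CI} D. Chan and C. Ingalls, {\em Conic bundles and Clifford algebras},
arXiv:1101.1705.

\bibitem{GL} B. H. Gross and M. Lucianovic, {\em On cubic rings and quaternion
rings}, J. Number Theory {\bf 129} (2009), 1468--1478.

\bibitem{Brauer} A. Grothendieck, {\em Le groupe de Brauer I}, in: Dix
expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 46--66.

\bibitem{SGA1} A. Grothendieck, {\em Rev\^etements \'etales et groupe
fondamental (SGA 1)}, Lecture Notes in Math. {\bf 224}, Springer, 1971.

\bibitem{HTV} J. Hein, G. Tornar\'{\i}a and J. Voight, {\em Computing Hilbert
modular forms as orthogonal modular forms}, arXiv:2506.21981.

\bibitem{Knus} M.-A. Knus, {\em Quadratic and Hermitian Forms over Rings},
Grundlehren Math. Wiss. {\bf 294}, Springer, 1991.

\bibitem{Kuz} A. Kuznetsov, {\em Spinor modifications of conic bundles and
derived categories of 1-nodal Fano threefolds}, arXiv:2502.02082.

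\bibitem{VB02} T. E. Venkata Balaji, {\em Limits of rank 4 Azumaya algebras and
applications to desingularisation}, Proc. Indian Acad. Sci. (Math. Sci.)
{\bf 112} (2002), 485--537.

\bibitem{VB04} T. E. Venkata Balaji, {\em A limiting version of a theorem in
cohomology}, arXiv preprint, July 2004.

\bibitem{VB07} T. E. Venkata Balaji, {\em Line-bundle-valued ternary quadratic
bundles over schemes}, arXiv:math/0506146.

\bibitem{Voight} J. Voight, {\em Characterizing quaternion rings over an
arbitrary base}, J. Reine Angew. Math. {\bf 657} (2011), 113--134, with the
author's errata; arXiv:0904.4310.

\bibitem{Vbook} J. Voight, {\em Quaternion Algebras}, Graduate Texts in Math.
{\bf 288}, Springer, 2021.

\end{thebibliography}

\end{document}
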